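\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[Rigidity for potentials with many modes]{Rigidity of effective Hamiltonians for periodic potentials with arbitrarily many Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
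We consider the problem of recovering a periodic potential $V$ on $\R^2$ from the effective Hamiltonian of $\frac12|P|^2+V$. Tran and Yu proved that potentials with three non-parallel Fourier modes are determined up to translation and dilation, and conjectured the same for any larger number of modes.

We prove this rigidity for trigonometric polynomials with any number of modes and arbitrary coefficients, under conditions on their Newton polygons alone. The vertices should be primitive, and one edge should contain no third frequency and avoid some exceptional angles. Parallel modes are allowed. The phases of the coefficients are recovered from $p$-adic poles in the expansion of the effective Hamiltonian at infinity. For the remaining sets of frequencies the conjecture is not settled here.
\end{abstract}

\section{Introduction}

\subsection{Periodic homogenization and the inverse problem}
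Let $V\in C(\R^2)$ be $\Z^2$-periodic. By \cite{LPV}, the viscosity solutions of
\[
u^\ep_t+\tfrac12|Du^\ep|^2+V\left(\frac x\ep\right)=0
\]
with fixed bounded, uniformly continuous initial data converge, as $\ep\to0$, to the solution of $u_t+\ol H(Du)=0$. Here $\ol H(P)$ is the only constant for which the cell problem
\[
\tfrac12|P+Dv|^2+V(x)=\ol H(P)
\]
has a periodic viscosity solution. Two potentials have the same effective Hamiltonian $\ol H$ if
\begin{equation}\label{equiv}
V_1(x)=V_2\left(\frac xc+x_0\right)\quad\text{for some } c\in\Q\setminus\{0\},\ x_0\in\R^2 .
\end{equation}
The inverse problem of Luo, Tran and Yu \cite{LTY} leads to the following question.

\begin{quest}
For which potentials does $\ol H_1\equiv\ol H_2$ imply \eqref{equiv}?
\end{quest}

It was shown in \cite{LTY} that in one dimension $\ol H$ carries exactly the distribution of $V$. Hence the implication fails for sums of functions of two orthogonal variables. Tran and Yu \cite{TY} proved it when each potential has exactly $m=3$ mutually non-parallel Fourier modes, and they conjectured it for all $m\ge3$ \cite[Conjecture 1(1)]{TY}. They find the frequencies from the poles of the first terms of the expansion of $\ol H$ at infinity. They then find the single remaining phase from the value $\max V$.

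With $m$ modes there are $m-2$ unknown phases, and these may first affect the expansion at very high order. We know of no earlier result that treats all coefficients when $m\ge4$. For the analogous problem for standard maps, local and generic results were obtained by Helfter \cite{He}.

\subsection{Main results}
Write a real trigonometric polynomial as
\[
V(x)=c_0+\sum_{h\in S}c_he^{2\pi\mathrm{i}\,h\cdot x},\qquad S=-S\subset\Z^2\setminus\{0\},\quad c_{-h}=\ol{c_h}\ne0 .
\]
The convex hull $\Pi$ of $S$ is the \emph{Newton polygon}. Let $\Lambda$ be the group generated by $S$. A vector of $\Lambda$ is \emph{primitive} if it does not lie in $r\Lambda$ for any integer $r\geq2$. Put $\N=\{0,1,2,\dots\}$. We use two conditions.
\begin{itemize}
\item[(P)] The vertices of $\Pi$ are primitive.
\item[(E)] $\Pi$ has an edge $[\alpha,\beta]$ whose endpoints are primitive and not parallel, which contains no third point of $S$, and for which
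\[
-\frac{2\alpha\cdot\beta}{|\alpha|^2}\notin\N,\qquad -\frac{2\alpha\cdot\beta}{|\beta|^2}\notin\N .
\]
\end{itemize}
The last requirement holds whenever $\alpha\cdot\beta>0$. Neither condition restricts the coefficients or the frequencies in the interior of $\Pi$.

\begin{thm}\label{main}
Let $V_1,V_2$ be real $\Z^2$-periodic trigonometric polynomials. Assume that $V_1$ satisfies {\rm(E)} and $V_2$ satisfies {\rm(P)}. Then
\[
\ol H_1\equiv\ol H_2\quad\iff\quad V_1(x)=V_2\left(\frac xc+x_0\right)\ \text{ for some } c\in\Q\setminus\{0\},\ x_0\in\R^2 .
\]
\end{thm}

The edges of $\Pi$ subtend angles at the origin with sum $2\pi$. One of these angles is acute unless $\Pi$ is a rhombus. This gives the following case of the conjecture.

\begin{cor}
Let $m\ge3$, and let $V_1,V_2$ each have $m$ mutually non-parallel modes whose frequencies are primitive in $\Z^2$. Assume that the Newton polygon of $V_1$ is not a rhombus and that none of its edges contains three frequencies. Then $\ol H_1\equiv\ol H_2$ implies \eqref{equiv}.
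\end{cor}

\begin{rem}
We expect rigidity whenever the frequencies of $V_1$ do not lie on two orthogonal lines, but we do not prove this. Theorem \ref{main} leaves out non-primitive vertices, and polygons in which every edge has a third frequency or an exceptional angle. In particular, it does not contain all of the three-mode theorem of \cite{TY}.
\end{rem}

\subsection{Outline of the paper}
The poles of the expansion of $\ol H$ along $k^\perp$ determine the modulus of a resonant coefficient $R(k)$, but not its phase. We reach the phases through small divisors that do not vanish but are divisible by a large prime.

Section \ref{sec:prelim} sets up the normal forms. Section \ref{sec:prime} derives a congruence that relates the phases of three resonances. It requires a resonance with $R(k)\ne0$ in a suitable class, which is constructed in Section \ref{sec:nonzero}. Theorem \ref{main} is proved in Section \ref{sec:proof}.

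The expansion at infinity and the use of its poles come from \cite{LTY,TY}. The resonances $m\alpha+\beta$ near a vertex, and the exceptional angles in (E), come from the work of Kozlov and Treshchev on integrability \cite{KT}; see also \cite{C}. Reduction to a one-dimensional potential along each rational direction is familiar from inverse spectral theory \cite{ERT}.

\section{Preliminary: Expansion at infinity and resonant normal forms}\label{sec:prelim}

\subsection{Settings}
If $Q$ has rationally independent components, then
\[
\ep\ol H\left(\frac Q{\sqrt\ep}\right)\sim\frac12|Q|^2+\ep c_0+\sum_{N\ge2}\ep^Na_N(Q)\quad\text{as }\ep\to0 .
\]
The right side comes from the formal solution of the cell problem, and the $a_N$ are rational functions. This is proved to order four in \cite[Proposition 2.1]{TY} by using the truncated formal solution as a test function, and that proof works at every order. Thus $\ol H$ determines $c_0$ and all $a_N$. We use nothing else about $\ol H$, and we set $c_0=0$.

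Write $e^k$ for $e^{2\pi\mathrm{i}\,k\cdot x}$. We work with formal series in $\ep$ whose coefficients are finite sums of terms $g(P)e^k$ with $g$ rational. Up to a constant factor, the Poisson bracket is
\[
\{ge^k,g'e^{k'}\}=\left(g'\,k'\cdot Dg-g\,k\cdot Dg'\right)e^{k+k'} .
\]
The Birkhoff normal form of $H=\frac12|P|^2+\ep\sum c_he^h$ is $\frac12|P|^2+\sum\ep^Na_N(P)$. It is unchanged by formal canonical transformations $\exp\{\chi,\cdot\}$ with $\chi=O(\ep)$.

A product $c_{h_1}\cdots c_{h_N}$ is a \emph{monomial} of length $N$ and sum $h_1+\dots+h_N$. Its \emph{partial sums} are the sums of the sub-collections of the $h_j$. In every Hamiltonian below, the coefficient of $\ep^Ne^l$ is a combination of monomials of length $N$ and sum $l$, with real coefficients that are homogeneous of degree $2-2N$ in $P$. The coefficient of $\ep^Ne^{-l}$ is its conjugate. We write $\ord$ for the order in $\ep$, and $\CT$ for the constant term of a Laurent polynomial.

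\subsection{Normal forms}
Fix a rational vector $Q\ne0$, a linear form $\eta$ with $\eta(Q)=1$, and a subgroup $\Gamma\subset\Lambda$ containing $\Lambda\cap Q^\perp$. Let $\frac12|P|^2+H'$ be regular at $Q$, with $H'=O(\ep)$. We \emph{normalize along $\Gamma$} as follows.

For $r=1,2,\dots$ in turn, consider the terms $ge^l$, $l\ne0$, of degree $r$ in $H'$. If $l\notin\Gamma$, put $g^0=0$. If $l\in\Gamma$, let $g^0$ be the function of $\eta$ that agrees with $g$ on $l^\perp$. Then apply $\exp\{\chi,\cdot\}$ with
\[
\chi=\sum\frac{g-g^0}{l\cdot P}\,e^l .
\]
The result has the form
\[
h_0(P)+\sum_{l\in\Gamma\setminus\{0\}}\sum_NF_{l,N}\,\ep^N\eta^{2-2N}e^l .
\]
We put $F_l=\sum_NF_{l,N}\ep^N$. If $\Gamma=\Lambda\cap Q^\perp=\Z k$, we call this a \emph{resonant normal form}. In that case two terms $ge^l$, $g'e^{l'}$ of $H'$, with $l+l'\in\Gamma$ and $l\notin\Gamma$, contribute in degree two the amount
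\begin{equation}\label{second}
-\frac{l\cdot l'}{(l\cdot Q)^2}\,gg'+\frac{g'\,l'\cdot Dg-g\,l\cdot Dg'}{l\cdot Q}
\end{equation}
to $F_{l+l'}$, where all functions are evaluated at $Q$.

\begin{lem}\label{moments}
Let $k$ be primitive and $Q\perp k$. Form a resonant normal form of $H$, possibly after preliminary transformations that are regular at $Q$.

{\rm(a)} Let $\eta=Q\cdot P/|Q|^2$ and $U=\sum_{j\ne0}F_{jk}z^j$. The moments $M_r=\CT\,U^r$ are determined by $Q$ and the $a_N$.

{\rm(b)} Let $\ell$ be a linear form with $|\ell|\le1$ on $S$. If the lowest term of $F_k$ has order less than $2\ell(k)$, then it depends neither on $\eta$ nor on the preliminary transformations.
\end{lem}

\begin{proof}
(a) On the line $P=Q+\xi k$ the normal form is a Hamiltonian $h_0(\xi)+U(z)$ with one degree of freedom. Its Birkhoff normal form $\bar h(\xi)$ is known from the $a_N$. Measuring energy from $\frac12|Q|^2$, the action integral gives
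\[
\bar h^{-1}(E)=\CT\,h_0^{-1}(E-U)=\sum_{r\ge0}\frac{(-1)^r}{r!}M_r\,(h_0^{-1})^{(r)}(E).
\]
Here $M_0=1$, $M_1=0$ and $M_r=O(\ep^r)$.

Suppose that two such normal forms have the same $\bar h$. At the first order in $\ep$ at which $h_0$ or some $M_r$ differ, the differences satisfy
\[
-\frac{\delta h_0(\xi)}{|k|^2\xi}+\sum_{r\ge2}\frac{(-1)^r}{r!}\,\delta M_r\,\frac{d^r\xi}{dE^r}=0,\qquad\xi=\frac{\sqrt{2E}}{|k|}.
\]
The first term has at most a simple pole at $\xi=0$. The $r$-th term is a nonzero multiple of $\delta M_r\,\xi^{1-2r}$. Hence all the differences vanish.

(b) Two resonant normal forms are related by some $\exp\{\chi,\cdot\}$ regular at $Q$. Only harmonics in $\Z k$ occur in $\chi$, since the first other one would produce a non-resonant term. The harmonic $jk$ has order at least $|j|\ell(k)$. So, below order $2\ell(k)$, the term $h_0$ is unchanged. The coefficient of $e^k$ is multiplied by $1+O(\ep)$ and changed by a multiple of $k\cdot Dh_0$. Restrict to the formal curve $k\cdot Dh_0=0$, which is $k^\perp+O(\ep)$, to conclude.
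\end{proof}

Put $o(k)=\ord U=\frac12\ord M_2$. This number depends only on the direction of $k$ and on the $a_N$. If $\|\cdot\|_\Pi$ is the norm with unit ball $\Pi$, then
\begin{equation}\label{lower}
o(k)\ge\|k\|_\Pi\quad\text{for primitive }k .
\end{equation}
If $o(k)<2\ell(k)$, then $F_k=R(k)\ep^{o(k)}+\cdots$ with $R(k)\ne0$. The identity $M_2=2\sum_{j\ge1}F_{jk}\ol{F_{jk}}$ shows that the $a_N$ determine $|R(k)|$.

\subsection{Resonances near a vertex}
Let $\alpha$ be a vertex of $\Pi$, and put
\[
\eta=\alpha\cdot P,\qquad b_h=\frac{h\cdot\alpha}{|\alpha|^2},\qquad\zeta=\frac{\ep c_\alpha|\alpha|^2e^\alpha}{2\eta^2}.
\]
The substitution
\[
e^h\mapsto e^h(1+\zeta)^{-2b_h},\qquad P\mapsto P-\frac{2\zeta}{1+\zeta}\frac{\eta\,\alpha}{|\alpha|^2}
\]
takes $\frac12|P|^2+\ep c_\alpha e^\alpha$ to $\frac12|P|^2$. It is the passage to action-angle variables for this one-dimensional system. It takes $H$ to
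\begin{equation}\label{dressed}
\frac12|P|^2+\sum_{h\in S\setminus\{\alpha\}}\sum_{m\ge0}\ep^{m+1}c_h\binom{-2b_h}{m}\left(\frac{c_\alpha|\alpha|^2}{2\eta^2}\right)^me^{h+m\alpha}.
\end{equation}

From here to the end of Section \ref{sec:nonzero} we assume (E). Let $\times$ be the determinant on $\Lambda$, oriented so that $d=\alpha\times\beta>0$. Put
\[
q(k)=\alpha\times k,\qquad q'(k)=k\times\beta,\qquad\ell=\frac{q+q'}d .
\]
Then $\ell(\alpha)=\ell(\beta)=1$, and $\ell<1$ on the rest of $S$. Also
\[
d\,k=q'(k)\alpha+q(k)\beta,\qquad d\,(l\times k)=q'(l)q(k)-q(l)q'(k).
\]
We define $Q_k$ by $l\cdot Q_k=(l\times k)/q(k)$ for all $l$, so that $\alpha\cdot Q_k=1$. The coefficient $R(k)$ is always taken at $Q_k$.

The \emph{weight} of a term $\ep^Ne^l$ is $N-\ell(l)\in\frac1d\N$, and the weight of a primitive vector $k$ is $o(k)-\ell(k)$. Weights of monomials add, and only $c_\alpha,c_\beta$ have weight zero. Hence every partial sum $l$ of a monomial with sum $k$ and weight $W$ satisfies
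\begin{equation}\label{box}
-AW\le q(l)\le q(k)+AW,\qquad-AW\le q'(l)\le q'(k)+AW .
\end{equation}
Here and below, $A$ denotes a sufficiently large constant that does not depend on the primes used later.

An \emph{$\alpha$-line} is a family $g+m\alpha$, $m$ large, with $q(g)\ne0$. Since $\alpha$ is primitive, it contains infinitely many primitive vectors. Its \emph{first coefficient} is $F_{l,N}$, where $l=g+m\alpha$ and $N$ is the least length of a monomial with sum $l$. We compute it in the resonant normal form of \eqref{dressed} with $\eta=\alpha\cdot P$. Put
\[
\lambda_m(b)=\binom{-2b}{m}\left(\frac{c_\alpha|\alpha|^2}2\right)^m .
\]
The \emph{edge line} $\beta+m\alpha$ has first coefficient $c_\beta\lambda_m(b_\beta)$, of weight zero. It is nonzero by (E). Exchanging $\alpha$ and $\beta$ gives $\beta$-lines. The resulting change in the normalization of $Q$ multiplies their coefficients by a power of $q'(l)/q(l)$, up to sign.

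In the next lemma the coefficients other than $c_{\pm\alpha},c_{\pm\beta}$ may vanish.

\begin{lem}\label{lines}
Let $\mathcal M\subset S$ be nonempty and symmetric, with $\alpha,\beta\notin\mathcal M$. Choose $h\in\mathcal M$ with $\ell(h)$ maximal and, subject to this, with $q(h)$ minimal. Put
\[
(g,b)=\begin{cases}(h,b_h)&\text{if }-2b_h\notin\N,\\(h+\beta,b_\beta)&\text{if }-2b_h\in\N .\end{cases}
\]
Exclude the exceptional case in which $h=\alpha-\beta$ and $-2b_h\in\N$.

Then $g+m\alpha$ is an $\alpha$-line whose first coefficient has weight $1-\ell(h)\le1$. The monomials in this coefficient that involve $\mathcal M$ add up to $\lambda_m(b)\delta(m)$. Here $\delta$ is a rational function of $m$, linear in $(c_{h'})_{h'\in\mathcal M}$, which otherwise involves only $c_\alpha,c_\beta$. It is nonzero if $c_h\ne0$.
\end{lem}

\begin{proof}
We have $0\le\ell(h)<1$. The weights of monomials with a given sum differ by integers, and $\Lambda\cap\R\alpha=\Z\alpha$. So if $\ell(h)>0$, then $q(g)\ne0$ and $1-\ell(h)$ is the least weight.

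If $\ell(h)=0$, then $h=t(\alpha-\beta)$ with $t>0$. Outside the exceptional case we get $q(g)\notin d\N$. Again $q(g)\ne0$, and no monomial of weight zero occurs.

A monomial of weight $1-\ell(h)$ that involves $\mathcal M$ consists of one $c_{h'}$ with $\ell(h')=\ell(h)$ and powers of $c_\alpha,c_\beta$. By the choice of $h$, the first case gives $\delta=c_h$.

In the second case put $n=-2b_h$ and $x=2b_\beta$. There are two kinds of contributions. The first comes from \eqref{second} with $l_j=h+j\alpha$ and $l_j'=\beta+(m-j)\alpha$, for $0\le j\le n$. The second comes from the frequency $h+\beta-\alpha$, if it is present. After division by $\lambda_m(b_\beta)$ all of these are rational in $m$.

The divisors $l_j\cdot Q$ are nonconstant affine functions of $m$ with distinct zeros. At the zero of $l_0\cdot Q$ the vectors $l_0,l_0'$ are parallel and nonzero. So the term $j=0$ has a double pole there if $c_h\ne0$. The ratios $\binom{-x}{m-j}/\binom{-x}{m}$ have only simple poles. The contribution of $h+\beta-\alpha$ is a constant multiple of
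\[
\frac{(x-n-2)\cdots(x-1)}{(m+1)(m+x-n-1)\cdots(m+x-1)} .
\]
This also has only simple poles, because its numerator vanishes whenever a factor of the denominator is repeated. Therefore $\delta\ne0$.
\end{proof}

\section{Resonances modulo a prime}\label{sec:prime}

In this section and the next, the coefficients $c_h$ lie in a number field $\K$ that is stable under conjugation. The letter $p$ denotes a large prime. Congruences, integrality and units refer to an arbitrary prime above $p$. If $-2b\notin\N$ and $m\le p/A$, then $\lambda_m(b)$ is a unit.

Let $k$ be primitive with $p\nmid q(k)$, and put
\[
\Gamma_p=\{l\in\Lambda:\ p\mid l\times k\}.
\]
We normalize in two steps. First we normalize \eqref{dressed} along $\Gamma_p$, with $Q=Q_k$ and $\eta=\alpha\cdot P$, up to order $p/A$. Call the resulting coefficients $G_l=\sum G_{l,N}\ep^N$. Then we pass to a resonant normal form at $Q_k$, with coefficients $F_{jk}$.

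Consider the ring of quotients of integral polynomials whose denominator is a unit at $Q_k$. It is stable under differentiation, and under exact division by $l\cdot P$ when $l\notin p\Lambda$. The first step stays in this ring. Indeed, it divides only by integers less than $p$, by $\eta$, and by forms $l\cdot P$ with $l\notin\Gamma_p$, apart from exact divisions. Moreover $Q_l\equiv Q_k$ for the nonzero $l\in\Gamma_p$ that occur.

A \emph{splitting} of $l\in\Gamma_p$ is a decomposition $l=l_1+\dots+l_r$ into nonzero elements of $\Gamma_p$, not all parallel to $l$. Its order is $\sum\ord G_{l_s}$.

\begin{lem}\label{split}
Let $N\le p/A$.

{\rm(a)} If all splittings of $jk$ have order greater than $N$, then $F_{jk,N}$ is integral.

{\rm(b)} Let $jk=l+l'$ with $l\times k=\nu p$ and $p\nmid\nu$. Assume that $\ord G_l\ge N'$, $\ord G_{l'}\ge N''$ and $N=N'+N''$. If all other splittings have order greater than $N$, then
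\[
p^2F_{jk,N}\equiv-\frac{q(k)^2}{\nu^2}\,(l\cdot l')\,G_{l,N'}G_{l',N''}.
\]

{\rm(c)} Let $l\in\Gamma_p$ be primitive and $N<2\ell(l)$. Assume that all splittings of $l$ have order greater than $N$. Then either $\ord G_l$ and $o(l)$ both exceed $N$, or $G_l=R(l)\ep^{o(l)}+\cdots$.
\end{lem}

\begin{proof}
Each term produced in the second step comes from a decomposition of $jk$ in $\Gamma_p$, possibly together with terms of $h_0-\frac12|P|^2$. The latter only raise the order. If all parts are parallel to $k$, no divisor divisible by $p$ occurs. This proves (a), and (b) follows from \eqref{second}. For (c), perform the second step at $Q_l$ and apply Lemma \ref{moments}(b).
\end{proof}

Our first application produces new resonances from a given one.

\begin{lem}\label{add}
Let $k$ be primitive of weight $w$, with $q=q(k)$ and $q'=q'(k)$ large in terms of $w$. Let $m$ be large and such that $p=mq'-q$ is prime. Then $k^+=k+\alpha+m\beta$ is primitive and has weight at most $w$. If its weight is $w$, then
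\[
p^2R(k^+)\equiv\lambda R(k),
\]
where $\lambda$ is a unit. Among the coefficients, $\lambda$ depends only on $c_\alpha,c_\beta$, and it is real when they are real.
\end{lem}

\begin{proof}
Put $l=\alpha+m\beta$. Then $k\times l=k\times k^+=p$ and $0<q'(k^+)<p$. So $k^+$ is primitive, and its group $\Gamma_p$ is $\Z k+\Z l$. By \eqref{box}, the only partial sums in $\Gamma_p$ of a monomial with sum $k^+$ and weight at most $w$ are $0,k,l,k^+$.

Apply Lemma \ref{split}(b),(c). The first coefficient of the edge line at $l$ is a unit, since $m\le p/A$. The product $k\cdot l\equiv d|k|^2/q'$ is a unit too.
\end{proof}

The next proposition is our source of information about phases. Fix an $\alpha$-line $g'+m'\alpha$ and a $\beta$-line $g''+m''\beta$, whose first coefficients have weights $W',W''\le1$. Given a primitive $k$, write $q=q(k)$ and $q'=q'(k)$. Call $p$ \emph{admissible} if the lines contain vectors $k'$ and $k''$, respectively, with
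\[
k'\times k=k\times k''=p .
\]
In that case $k'+k''=nk$, where
\begin{equation}\label{n}
qq'n=dp+\kappa,\qquad\kappa=q'(g'')\,q+q(g')\,q' .
\end{equation}

\begin{prop}\label{phase}
Let $V_1,V_2$ have frequencies in $S$ and the same $a_N$. Let $k$ be primitive of weight $w$, with $q,q'$ large in terms of $w$ and the two lines. For $j=1,2$, let $R_j=R(k)$, and let $X_j,Y_j$ be the first coefficients at $k',k''$, all computed for $V_j$. Then for all large admissible $p$,
\begin{equation}\label{T}
X_1Y_1\ol R_1^{\,n}+\ol X_1\ol Y_1R_1^n\equiv X_2Y_2\ol R_2^{\,n}+\ol X_2\ol Y_2R_2^n .
\end{equation}
\end{prop}

\begin{proof}
Use the two-step normal form, with $\eta=Q_k\cdot P/|Q_k|^2$ in the second step. Put $L=\ell(k)$. All orders needed below are at most $nL+A$, which is less than $p/A$ because $q,q'$ are large.

\smallskip
{\bf Step 1. Location of the poles.} By \eqref{box}, a partial sum $l$ of a monomial with sum $jk$ and weight $W$ satisfies
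\[
d\,|l\times k|\le jqq'+AW(q+q').
\]
By \eqref{n} and Lemma \ref{split}(a), the coefficients of $F_{jk}$ are therefore integral in weights less than
\begin{equation}\label{threshold}
(n-j)\mu-A,\qquad\text{where }\mu=\frac{qq'}{A(q+q')} .
\end{equation}
The number $\mu$ is large when $q,q'$ are large.

Now let $j=n$ and $W\le2$. A partial sum in $\Gamma_p\setminus\Z k$ has $l\times k=\pm p$. So it equals $k'+sk$ or $k''+sk$, and \eqref{box} forces $s=0$. Thus $k'+k''$ is the only possible splitting in these weights. By Lemma \ref{split}, $F_{nk}$ is integral below weight $W'+W''$, and its coefficient $F$ of that weight satisfies
\begin{equation}\label{pole}
p^2F\equiv-q^2(k'\cdot k'')\,XY .
\end{equation}
Here $k'\cdot k''\equiv q(g')q'(g'')|k|^2/(qq')$ is a unit.

\smallskip
{\bf Step 2. Invariants of the moments.} Put $|F_k|=(F_k\ol F_k)^{1/2}$. After a rotation of $z$,
\[
\frac U{|F_k|}=z+z^{-1}+\sum_{j\ge2}\left(\phi_jz^j+\ol\phi_jz^{-j}\right),\qquad\phi_j=\frac{F_{jk}\ol F_k^{\,j}}{|F_k|^{j+1}} .
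\]
We have $\ord\phi_j\ge(j-1)L-w$. Give $\phi_j$ and $\ol\phi_j$ the degree $j-1$.

There are series $E$, $B=1+\cdots$ and a substitution $z=t(1+\sigma(t))$ such that
\[
U/|F_k|=E+B(t+t^{-1}).
\]
They have coefficients in $\Z[1/2]$, and the part $\sigma_r$ of degree $r$ has exponents in $[-r,r]$. Indeed, the equation in degree $r$ is
\[
(t-t^{-1})\sigma_r=E_r+B_r(t+t^{-1})+\Psi_r ,
\]
where $\Psi_r$ is known and has exponents in $[-r-1,r+1]$. We choose $E_r,B_r$ so that the right side vanishes at $t=\pm1$.

For $r\ge1$ define
\[
J_r=\CT_z\,(t^r+t^{-r})=\CT_t\,(t^r+t^{-r})\frac{t\sigma'(t)}{1+\sigma(t)} .
\]
Only monomials of degree at least $r$ occur in $J_r$. Its linear part of degree $r$ is $-r(\phi_{r+1}+\ol\phi_{r+1})$.

We claim that $J_r$ is the same for $V_1$ and $V_2$. Let $x_j=(U_j/|F_k|-E)/B$, computed for $V_j$. Let $C_r$ be the polynomial with $C_r(t+t^{-1})=t^r+t^{-r}$, so that $J_r=\CT\,C_r(x_j)$. By Lemma \ref{moments}(a), $x_1$ has the same moments as $(1+\theta)x_2+\tau$ for some $\theta,\tau=O(\ep)$.

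Suppose that $(\theta,\tau)$ has a nonzero leading term $\ep^s(\theta_s,\tau_s)$. Since $x_2=z+z^{-1}+O(\ep)$, the two values of $J_r$ differ at order $s$ by $r\tau_s$ for odd $r$, and by $2r\theta_s$ for even $r$. But $\ord J_r\to\infty$ as $r\to\infty$ for both potentials. Hence $\theta=\tau=0$, and the claim follows.

\smallskip
{\bf Step 3. The polar part of $J_{n-1}$.} Consider the coefficient of $J_{n-1}$ of order
\[
N_0=(n-1)L-w+W'+W'' .
\]
By \eqref{threshold}, applied to $F_{jk}$ and to $F_k$, the series $\phi_j$ is integral below order $(j-1)L-w+\max\{0,(n-j)\mu-A\}$.

Take a monomial in the $\phi$'s of degree $\Delta\ge n-1$ that contains $\phi_j$ or $\ol\phi_j$. It has at most $\Delta-j+2$ factors. A non-integral coefficient of this factor therefore contributes only in orders at least
\[
(n-1)L-w+(\Delta-n+1)(L-w)-(n-j)w+\max\{0,(n-j)\mu-A\}.
\]
Since $L$ and $\mu$ are large, this exceeds $N_0$ unless $j=n$ and $\Delta=n-1$. So only the linear term $-(n-1)(\phi_n+\ol\phi_n)$ contributes a pole.

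By \eqref{pole}, $p^2$ times the coefficient of order $N_0$ is congruent to
\[
(n-1)\,q^2(k'\cdot k'')\,|R|^{-n-1}\left(XY\ol R^{\,n}+\ol X\,\ol YR^n\right).
\]
The factor in front is a unit, because $1<n<p$. It is the same for both potentials, because $|R_1|=|R_2|$. This proves \eqref{T}.
\end{proof}

\section{Nonvanishing of resonant coefficients}\label{sec:nonzero}

We shall apply Proposition \ref{phase} with $q(k)$ prime to $d$. Many monomials may contribute to $R(k)$ for such $k$, and we must show that they do not always cancel.

\begin{prop}\label{nonzero}
Let $u\in\Lambda$ satisfy $q(u)=1$, and let $M\ge1$. There is a sequence of primitive vectors $k\in u+M\Lambda$ of bounded weight, along which $q(k)\to\infty$ and $q'(k)/q(k)\to\infty$.
\end{prop}

We recall that a power series with algebraic coefficients is a \emph{$G$-function} under two conditions. It must satisfy a linear differential equation with polynomial coefficients. Also, the conjugates and the common denominators of its coefficients must grow at most exponentially. By the Andr\'e--Chudnovsky--Katz theorem, the minimal differential operator of a $G$-function is Fuchsian, with rational exponents at every point including $\infty$; see \cite[\S3]{A} and \cite[\S4.1]{FR}.

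\begin{lem}\label{rec}
Let $k(t)=k+tM|q(k)|\alpha$, where $k$ is primitive and $q(k)\ne0$. Fix $j\ge1$ and a weight $W$. Let $Y(t)$ be the coefficient of weight $W$ in $F_{jk(t)}$, in the resonant normal form of \eqref{dressed} with $\eta=\alpha\cdot P$. Then $Y(t)$ is integral for $t\le p/A$. For large $t$ it satisfies a recurrence
\begin{equation}\label{recurrence}
\sum_{s=0}^rB_s(t)Y(t+s)=0,
\end{equation}
where the $B_s$ are polynomials and $B_0B_r$ is nonzero and has only rational roots.
\end{lem}

\begin{proof}
A contributing monomial has a bounded number of factors other than $c_\alpha$. The weight bounds the number of those different from $c_\beta$, and then $q(jk(t))$ bounds the rest. So only boundedly many terms $e^{h_s+m_s\alpha}$ of \eqref{dressed} are combined, and only boundedly many normalization steps are involved.

Use the coordinates $\eta$ and $\xi=k(t)\cdot P$, and expand at $Q_{k(t)}$. We have
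\[
l\cdot P=(l\cdot Q_{k(t)})\,\eta+\frac{q(l)}{q(k)}\,\xi,\qquad l\cdot D=(l\cdot\alpha)\,\partial_\eta+(l\cdot k(t))\,\partial_\xi .
\]
For each partial sum $l$ of the vectors $h_s+m_s\alpha$, the divisor $l\cdot Q_{k(t)}$ is affine in $t$ and the $m_s$.

Hence $Y(t)$ is a finite combination of sums over $(m_s)$, with $\sum m_s$ a given affine function of $t$. Each summand is the product of $\prod\lambda_{m_s}(b_{h_s})$, a polynomial, and boundedly many reciprocals of rational affine forms. The sums are restricted by the vanishing or nonvanishing of such forms.

All these factors are holonomic sequences, and products and definite sums of holonomic sequences are holonomic \cite{Li,Z}. The growth is at most exponential. A common denominator of $Y(0),\dots,Y(t)$ divides $C^{t+1}\operatorname{lcm}(1,\dots,Ct)^C$ for some integer $C$. This gives the integrality, and shows that $\sum Y(t)z^t$ is a $G$-function.

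Its minimal operator gives \eqref{recurrence}. Up to changes of variable $t\mapsto\pm t+\text{const}$ with integer constants, the extreme coefficients are the indicial polynomials at $\infty$ and $0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{nonzero}}]
Use coordinates $(K,q)$ in the basis $\alpha,\,u-\alpha$, so that $u=(1,1)$. We introduce two functions with values in $\frac1d\N\cup\{\infty\}$.

For $j\in\Z$, let $\omega(j)$ be the least $W$ with the following property. For every $M$ there are arbitrarily large $q\equiv j\pmod M$ for which infinitely many primitive vectors $(K,q)$, with $K>0$ and $K\equiv1\pmod M$, have weight at most $W$.

For $i\ne0$, let $\omega'(i)$ be the least $W$ with the following property. For every $M$ there are infinitely many $t>0$ such that $F_{|i|v}$, with $v=(Mt,\operatorname{sgn}i)$, has a nonzero term of weight at most $W$. Here we use the normal form of Lemma \ref{rec}.

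The main point is the inequality
\begin{equation}\label{subadd}
\omega(j+i)\le\omega(j)+\omega'(i).
\end{equation}
Suppose it fails, and take a counterexample with $|i|$ minimal. We treat $i>0$; for $i<0$, replace $(Mt,1)$ by $(Mt,-1)$ throughout. Put
\[
W=\omega(j)+\omega'(i),\qquad W^+=W+\frac1d\le\omega(j+i).
\]

\smallskip
{\bf Step 1. Choice of the modulus.} By the definitions, there is an $M$ with the following two properties.
\begin{itemize}
\item For $0\le s\le i$, every primitive vector $(K,q)\equiv(1,j+s)\pmod M$ has weight at least $\min\{\omega(j+s),W^+\}$, provided that $q$ is large and $K$ is large in terms of $q$.
\item For $1\le s\le i$ and large $t$, the series $F_{s(Mt,1)}$ has no term of weight less than $\min\{\omega'(s),W^+\}$.
\end{itemize}
Let $Y(t)$ be the coefficient of weight $\omega'(i)$ in $F_{i(Mt,1)}$. For no $b\ge1$ does $Y(bt)$ vanish for all large $t$.

Let $r_0\ge1$ be the least order of a recurrence for $Y$ with polynomial coefficients. Replace $M$ by a multiple for which $r_0$ is as small as possible. Then, for every $b$, the sequences $Y(t+sb)$ with $0\le s<r_0$ are linearly independent over $\K(t)$. Hence every shift of $Y$ is a combination of them, for large $t$, with rational functions as coefficients.

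\smallskip
{\bf Step 2. Choice of the vectors and the prime.} Choose a large $q''\equiv j\pmod M$ as in the definition of $\omega(j)$. Some progression of vectors with step $Mq''\alpha$ contains infinitely many primitive vectors $\equiv(1,j)$ of weight $\omega(j)$. By Lemma \ref{rec} they occur with bounded gaps. By van der Waerden's theorem there are $b\ge1$ and arbitrarily large $K''$ such that all the vectors
\[
k''_s=(K''+sbMq'',\,q''),\qquad0\le s<r_0,
\]
are of this kind.

By Dirichlet's theorem there are infinitely many primes $p=Mtq''-K''$. For these, $t\equiv K''/(Mq'')\pmod p$. We claim that, if $K''$ and then $p$ are large, one of the numbers $Y(t+sb)$, $0\le s<r_0$, is a unit.

Suppose not. We may assume that $K''/(Mq'')$ is not a pole of the rational functions in Step 1. Then $Y(t),\dots,Y(t+r-1)$ all vanish modulo the chosen prime above $p$, where $r$ is the order of \eqref{recurrence}. Fix $t_0$, larger than all roots of $B_0$, with $Y(t_0)\ne0$. The roots of $B_0$ are rational, and $t\le p/A$ because $q''$ is large. So $B_0$ is a unit at every integer in $[t_0,t]$. Running \eqref{recurrence} backwards gives $Y(t_0)\equiv0$, which is false for large $p$. This proves the claim.

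With this $s$, put $k''=k''_s$, $v=(M(t+sb),1)$ and $k=k''+iv$. Then $v\times k''=p$. The vectors $k''+av$, $0\le a\le i$, are primitive, and $\Gamma_p=\Z v+\Z k''$.

\smallskip
{\bf Step 3. The pole.} By \eqref{box}, the only partial sums in $\Gamma_p$ of monomials with sum $k$ and weight at most $W$ are $av$ and $k''+av$, with $0\le a\le i$. In these weights $G_{av}=F_{av}$, because the two normalizations act in the same way on the terms involved.

We show by induction on $a<i$ that $G_{k''+av}$ has no term of weight less than $\min\{\omega(j+a),W^+\}$. By the induction hypothesis and the minimality of $i$, every splitting of $k''+av$ has at least this weight. A lighter term would then give $k''+av$ too small a weight, by Lemma \ref{split}(c). This contradicts Step 1.

In the same way, every splitting of $k$ other than $k''+(iv)$ has weight at least $\min\{\omega(j+i),W^+\}=W^+$. Now apply Lemma \ref{split}(b). It shows that $p^2$ times the coefficient of weight $W$ in $F_k$ is congruent to a unit times $R(k'')Y(t+sb)$, which is a unit. So $k\equiv(1,j+i)\pmod M$ has weight at most $W$. Letting $p\to\infty$ contradicts Step 1. This proves \eqref{subadd}.

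\smallskip
{\bf Step 4. Conclusion.} The edge line gives $\omega'(d)=0$. We also have $\omega(d)=0$. To see this, take $k''=\alpha+m\beta$ with $m$ a large multiple of $dM$. This vector is primitive, congruent to $(1,0)$, and of weight zero. Add $dv$, where $v=(Mt,1)$ and $p=v\times k''$ is a large prime. In weight zero all partial sums have $q\in d\Z$. So $k''+(dv)$ is the only splitting, and both of its coefficients are units. Lemma \ref{split}(b) shows that $k''+dv$ has weight zero.

For each prime $\rho\mid d$, apply Lemma \ref{lines} to $\mathcal M=\{h\in S:\rho\nmid q(h)\}$. This set is nonempty because $S$ generates $\Lambda$, and it does not contain $\alpha-\beta$. We obtain a line with $\rho\nmid q(g)$, all of whose monomials involve $\mathcal M$. Hence $\omega'(q(g))\le1$.

The integers $i$ with $\omega'(i)<\infty$ therefore have greatest common divisor one. By \eqref{subadd}, for any $M$ there is $j\equiv1\pmod M$ with $\omega(j)<\infty$. This is the assertion.
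\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Only the implication from left to right needs proof. Let $S_j,\Lambda_j,\Pi_j$ refer to $V_j$, and assume that the two potentials have the same $a_N$.

For fixed $S_1,S_2$, equality of the $a_N$ is a system of polynomial equations over $\Q$ in the real and imaginary parts of the coefficients. The relation \eqref{equiv} is a semialgebraic condition defined over $\Q$. By Tarski's principle, a counterexample would give one with algebraic coefficients. So we assume that the coefficients are algebraic.

We first recover the lattice and the edge.

\begin{lem}\label{scale}
After a rational dilation of $V_2$, we have $\Lambda_2=\Lambda_1$, and $[\alpha,\beta]$ is an edge of $\Pi_2$ containing no third point of $S_2$.
\end{lem}

\begin{proof}
If $S_2$ lay on two orthogonal lines, the variables would separate, and $U$ would vanish in all but two directions. This contradicts Proposition \ref{nonzero} for $V_1$. In particular $\Lambda_2$ has rank two. Dilate so that $\Lambda_1\subset\Lambda_2$ and $\Lambda_1\not\subset\rho\Lambda_2$ for every prime $\rho$.

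Let $M=[\Lambda_2:\Lambda_1]$. If $q(u)=1$, then $u$ and $u+\alpha$ cannot both lie in $\rho\Lambda_2$. By the Chinese remainder theorem we can choose $u$ outside $\rho\Lambda_2$ for all $\rho\mid M$. The vectors $k$ of Proposition \ref{nonzero} are then primitive in $\Lambda_2$ as well. By \eqref{lower}, $\|k\|_{\Pi_2}\le\ell(k)+O(1)$. Since $k/\ell(k)\to\alpha$, we get $\alpha\in\Pi_2$. In the same way $\beta\in\Pi_2$.

Let $v$ be a vertex of $\Pi_2$. We choose $h\in S_2$, not parallel to $v$, with $h\cdot v>0$. If an edge at $v$ subtends an acute angle, let $h$ be the frequency nearest to $v$ on that edge. Otherwise $\Pi_2$ is a rhombus, and we let $h$ maximize $h\cdot v$ on $S_2\setminus\{v\}$. This maximum is positive because $S_2$ does not lie on the diagonals.

In both cases $c_hc_v^m$ is the only monomial of length at most $m+1$ with sum $mv+h$. By (P), this vector is primitive in $\Lambda_2$ for infinitely many $m$. For such $m$, \eqref{dressed} gives
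\begin{equation}\label{vertex}
o(mv+h)=m+1 .
\end{equation}
The primitive vector of $\Lambda_1$ in this direction is a multiple of $mv+h$. So \eqref{lower} gives $v\in\Pi_1$. Thus $\Pi_2\subset\Pi_1$, and $[\alpha,\beta]$ is an edge of $\Pi_2$.

Suppose that $S_2$ has points inside this edge. Let $h_1$ and $h_2$ be those nearest to $\alpha$ and $\beta$. If $h_1\cdot\alpha\le0$, then $h_2\cdot\alpha\le0$, and hence $h_2\cdot\beta>0$. So \eqref{vertex} holds with $(v,h)$ equal to $(\alpha,h_1)$ or $(\beta,h_2)$. For $V_1$ it would require a monomial of weight zero with sum $mv+h$. This is impossible, since $mv+h\notin\N\alpha+\N\beta$.

Finally, suppose that $\Lambda_2\ne\Lambda_1$. Apply Lemma \ref{lines} to $V_2$ with $\mathcal M=S_2\setminus\Lambda_1$. It gives arbitrarily long vectors $k\notin\Lambda_1$, primitive in $\Lambda_2$, with $o(k)\le\ell(k)+1$. But \eqref{lower} for $V_1$ gives $o(k)\ge2\ell(k)$, a contradiction.
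\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By Lemma \ref{scale}, the set $S=S_1\cup S_2$ satisfies (E). We may assume that $|\alpha|\ge|\beta|$. Then $(\alpha-\beta)\cdot\alpha>0$, so the exceptional case of Lemma \ref{lines} does not occur for $\alpha$-lines.

The leading term of $M_2$ in the directions $\alpha$ and $\beta$ determines $|c_\alpha|$ and $|c_\beta|$. After translations, we may therefore assume that $c_\alpha,c_\beta$ are positive and are the same for both potentials.

Let $\mathcal V$ consist of the potentials with coefficients $\psi(h)c_h$ or $\psi(h)\ol{c_h}$. Here the $c_h$ are the coefficients of $V_2$, and $\psi$ is a character of the cyclic group $\Lambda/(\Z\alpha+\Z\beta)$ of order $d$. These are translates of $V_2(x)$ and $V_2(-x)$. We suppose that $V_1\notin\mathcal V$ and derive a contradiction.

\medskip
{\bf Step 1. The lines.} We use the following finite list of lines.
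\begin{itemize}
\item The two edge lines.
\item For each $V\in\mathcal V$, the \emph{difference lines} at $\alpha$ and at $\beta$. They are given by Lemma \ref{lines}, with $\mathcal M$ the set of frequencies of $V_1-V$. The one at $\beta$ is missing in the exceptional case. On these lines the first coefficients of $V_1$ and $V$ differ by $\lambda_m\delta(m)$, with $\delta\ne0$.
\item If $d$ is even, the \emph{odd line} at $\beta$, given by $\mathcal M=\{h\in S:q'(h)\text{ odd}\}$. On it the first coefficients themselves have the form $\lambda_m\delta(m)$. The functions $\delta$ for $V_1$ and $V$ are not both zero.
\end{itemize}

Let $\K$ be a Galois number field containing the coefficients and the $2d$-th roots of unity. Let $M$ be a positive multiple of $4d$, of the discriminant of $\K$, and of the numbers $q(g')$, $q'(g'')$ for all $\alpha$-lines and $\beta$-lines in the list.

Consider a pair of lines and a vector $k$. If $q,q'$ are coprime, $q$ is prime to $d\,q(g')$, and $q'$ is prime to $d\,q'(g'')$, then the large admissible primes are those in one reduced residue class modulo $D=qq'$. For them,
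\[
m'\equiv\frac{q(g')s-q'(g')}d,\qquad m''\equiv\frac{q'(g'')s^{-1}-q(g'')}d,\qquad s=\frac{q'}q .
\]
So each $\delta$ reduces to the value of a fixed rational function at the \emph{slope} $s$. Each $\lambda_m$ is a real unit when $q,q'$ are large.

Call a pair of lines a \emph{test pair} for $V_1,V$ if the difference of the two products $XY$ is congruent to a real unit times $\delta(s)$, for a nonzero rational function $\delta$ obtained in this way. A difference line together with the edge line at the other vertex is a test pair.

If $d$ is even, there is also a test pair containing the odd line. If the two coefficients on the odd line differ, pair it with the edge line at $\alpha$. If they agree, pair it with the difference line at $\alpha$.

We avoid the finitely many slopes at which one of these functions $\delta$ has a zero or a pole. We also avoid those at which a nonconstant $-\delta/\ol\delta$ takes a value that is a $2d$-th root of unity.

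\medskip
{\bf Step 2. Choice of two resonances.} Consider primitive vectors with $q\equiv1\pmod d$. Since $\beta$ is primitive, $q'$ is prime to $d$ for these vectors, and so $q,q'$ are coprime. Let $w$ be the least weight attained by such vectors with $\min\{q,q'\}$ arbitrarily large. It is finite by Proposition \ref{nonzero}.

Start from such a vector of weight $w$, with $\min\{q,q'\}$ large. The operation of Lemma \ref{add} sends $(q,q')$ to $(q+md,\,q'+d)$. It preserves the weight $w$, by minimality. Suitable $m$ exist by Dirichlet's theorem.

Let $M'$ be the largest divisor of $M$ prime to $d$. Repeat the operation until $M'\mid q'$, and apply it once more with $M'\mid m$. We obtain a vector $k$ of weight $w$, with $q,q'$ prime to $M$ and $q'\equiv d\pmod{M'}$.

Apply the operation again, with $m$ chosen so that $q+md$ and $mq'-q$ are prime to $M$. This is possible: $m$ must be even, and must avoid at most two classes modulo each odd prime factor of $M$. We obtain $k^+$, with $q(k^+)$ prime to $M$. If $d$ is even, $q'(k^+)$ is prime to $M$. If $d$ is odd, $q'(k^+)$ is twice a number prime to $M$. Taking $m$ large in the last two operations, we ensure that both slopes are allowed.

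\medskip
{\bf Step 3. Matching the coefficient $R(k)$.} Apply \eqref{T} to the two edge lines. In this case $n=d\nu$, where $\nu=(p+q+q')/D$. Since $|R_1|=|R_2|$, we get
\begin{equation}\label{alt}
y^{d\nu}\equiv1\quad\text{for }y=R_1/R_2\ \text{ or }\ y=R_1/\ol R_2 .
\end{equation}

If this holds for one $y$ and infinitely many $p$, then $y$ is a root of unity. Indeed, pass to a subsequence with a fixed Frobenius element $\sigma$, and raise to the power $D$. This gives $\sigma(y^d)=(y^d)^{-q-q'}$. Now iterate $\sigma$.

There are infinitely many admissible primes with $\nu$ prime to $M$. For this, $\nu$ must be odd and avoid at most two classes modulo each odd prime factor of $M$. The order of a root of unity in $\K$ involves only primes dividing $M$. Hence $y^d=1$ for one of the two choices of $y$.

The vector $k$ generates $\Lambda/(\Z\alpha+\Z\beta)$. So, replacing $V_2$ by a member of $\mathcal V$, we may assume that $R_1=R_2=R$. Put $\vartheta=R/\ol R$.

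For any test pair for $V_1,V_2$, the congruence \eqref{T} now reads
\begin{equation}\label{test}
\vartheta^n\equiv\zeta,\qquad\zeta=-\delta(s)/\ol\delta(s).
\end{equation}
The odd part of $D$ is prime to the discriminant of $\K$, and $4\nmid D$. So $\K$ is linearly disjoint from the $D$-th cyclotomic field. By Chebotarev's theorem, there are infinitely many admissible primes with Frobenius element the identity. There are also infinitely many with Frobenius element complex conjugation.

Raise \eqref{test} to the power $D$ and use \eqref{n}. We get $\vartheta^{d+\kappa}=\zeta^D=\vartheta^{-d+\kappa}$, so
\[
\vartheta^{2d}=1 .
\]
Therefore \eqref{test} is an equality for all large admissible $p$. By our choice of slope, $-\delta/\ol\delta$ is a constant function.

\medskip
{\bf Step 4. We have $\vartheta^d=1$.} Suppose that $\vartheta^d=-1$. Let $R_j^+$ be the coefficients at $k^+$. By Lemma \ref{add}, modulo the large prime used to construct $k^+$,
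\[
R_1^+/R_2^+\equiv1,\qquad R_1^+/\ol R_2^{\,+}\equiv\vartheta,\qquad R_1^+/\ol R_1^{\,+}\equiv\vartheta .
\]
If one of these ratios is a root of unity, the corresponding congruence is an equality.

Apply \eqref{alt} to $k^+$, using primes with $\nu$ odd. If $d$ is even, $\nu$ is always odd. If $d$ is odd, then $D\equiv2\pmod4$ for $k^+$, and $\nu$ takes both parities. The second alternative in \eqref{alt} would give $\vartheta^{d\nu}=1$, which is false. Hence $R_1^+=R_2^+$.

We may now apply \eqref{test} to $k^+$, with the difference line at $\alpha$ and the edge line at $\beta$. As in Step 3, $R_1^+/\ol R_1^{\,+}$ is a root of unity, and so it equals $\vartheta$.

If $d$ is odd, both classes modulo $2D$ of this admissible progression contain infinitely many primes. By \eqref{n}, the corresponding values of $n$ differ by $d$ modulo $2d$. This contradicts \eqref{test}.

If $d$ is even, use the test pair containing the odd line, for both $k$ and $k^+$. With $n,n^+$ the respective exponents, we get $\vartheta^n=\zeta=\vartheta^{n^+}$. On the other hand,
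\[
nq'=m'd+q'(g')+q'(g''),\qquad m'\equiv1+g'\times k\pmod2,
\]
and the same holds for $k^+$. Since $k^+\equiv k+\alpha\pmod{2\Lambda}$, it follows that
\[
n^+(q'+d)\equiv nq'+d\,q(g')\pmod{2d}.
\]
Here $\alpha\equiv\beta\pmod{2\Lambda}$ and $q'(g'')$ is odd, so $n^+\equiv q(g')+1\pmod2$. Therefore $n^+\equiv n+d\pmod{2d}$. This contradicts $\vartheta^d=-1$ again.

\medskip
{\bf Step 5. Conclusion.} Since $\vartheta^d=1$, there is a character $\theta$ of $\Lambda$ with $\theta(\alpha),\theta(\beta)\in\{\pm1\}$ and $\theta(k)^2=\vartheta^{-1}$. Translate all the potentials by $\theta$. Then $c_\alpha$, $c_\beta$ and $R$ are real.

Let $V_3(x)=V_2(-x)$. It is the translate of a member of $\mathcal V$, its coefficients are conjugate to those of $V_2$, and it has the same $R$. For both $V_2$ and $V_3$, \eqref{test} now says that $\ol\delta=-\delta$ on each difference line.

Consider the difference line of $V_1-V_2$ at $\alpha$. At every large prime admissible for a pair containing this line,
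\[
X_1+\ol X_1\equiv X_2+\ol X_2,\qquad X_1\not\equiv X_2 .
\]
The vector $k'$ is primitive, so Lemma \ref{moments} gives $X_1\ol X_1=X_2\ol X_2$. Hence
\begin{equation}\label{X}
X_1\equiv\ol X_2,\qquad\ol X_1\equiv X_2,\qquad X_1\not\equiv\ol X_1 .
\end{equation}

Suppose that $V_1-V_2$ and $V_1-V_3$ are both exceptional at $\beta$. Then Lemma \ref{lines} at $\alpha$ selects $h=\alpha-\beta$ for both, so they have the same difference line at $\alpha$. On this line $X_1-X_3=X_1-\ol X_2$ is a unit, contrary to \eqref{X}.

So, after exchanging $V_2$ and $V_3$ if necessary, $V_1-V_3$ has a difference line at $\beta$. The argument for \eqref{X} applies to it, and gives
\[
Y_1\equiv\ol Y_3=Y_2,\qquad\ol Y_1\equiv\ol Y_2,\qquad Y_1\not\equiv\ol Y_1 .
\]
Finally, apply \eqref{T} to $V_1,V_2$, with the difference line of $V_1-V_2$ at $\alpha$ and that of $V_1-V_3$ at $\beta$. The two sides of \eqref{T} differ by
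\[
R^n\,(X_1-\ol X_1)(Y_1-\ol Y_1),
\]
which is a unit. This contradiction shows that $V_1\in\mathcal V$, and \eqref{equiv} follows.
\end{proof}

\end{document}
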